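\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[initials]{amsrefs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Afr{{\mathfrak A}}
\newcommand\alphat{{\tilde\alpha}}
\newcommand\Bc{{\mathcal B}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\id{{\operatorname{id}}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Nc{{\mathcal N}}
\newcommand\TQSS{{\operatorname{TQSS}}}

\begin{document}

\title[Tracial quantum symmetric states]{An elementary approach to the simplex of tracial quantum symmetric states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dabrowski, Dykema and Mukherjee that the tracial quantum symmetric states of a unital C$^*$-algebra $A$ form a face of the trace simplex of $*_1^\infty A$, and that this face has dense extreme boundary.
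We also recover their description of the extreme points.
The proof starts from the definition of quantum symmetry and rests on two commutator inequalities.
It uses no de Finetti theorem, amalgamated free products, free stochastic calculus or free Fisher information.
\end{abstract}

\maketitle

\section{Introduction and description of results}

A state on the universal unital free product $\Afr=*_1^\infty A$ of copies of a unital C$^*$-algebra $A$ is called quantum symmetric if it is invariant under Wang's quantum permutations~\cite{W98} of the copies.
Dykema, K\"ostler and Williams~\cite{DKW} introduced these states and classified them in terms of amalgamated free products, extending the free de Finetti theorems of K\"ostler and Speicher~\cite{KS09} and Curran~\cite{C09}.

In~\cite{DDM}, Dabrowski, Dykema and Mukherjee proved that the set $\TQSS(A)$ of tracial quantum symmetric states is a face of the tracial state space $TS(\Afr)$, hence a Choquet simplex.
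They identified its extreme points and showed that these are dense.
For separable $A$ it is therefore the Poulsen simplex~\cite{LOS78}, provided it has more than one point.
Their proof begins with the classification in~\cite{DKW} and computes the center of an infinite amalgamated free product.
For density, they conjugate the copies of $A$ by free unitary Brownian motions, locate the tail algebra of the new state, and apply Voiculescu's results~\cite{Vo99} on liberation Fisher information.
Dykema and Mukherjee~\cite{DM} later extended the computation of the center, and the simplex property, to KMS states.
Ioana, Spaas and Vigdorovich~\cite{ISV} showed that $TS(\Afr)$ is itself the Poulsen simplex for separable $A$, outside of degenerate cases; this property does not in general pass to faces.

In this note we prove the theorem of~\cite{DDM}, for arbitrary $A$, directly from the definition.
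For the face property, one quantum permutation with entries in $M_2(\Cpx)$ shows that an almost central element is close to its translates.
For density, we conjugate the $j$-th copy of $A$ by $\cos t+\mathrm{i}\,s_j\sin t$, where the $s_j$ are free symmetries, and read off factoriality from a single word of length four.
The two arguments are independent of each other.
Apart from textbook facts about von Neumann algebras and simplices, they need only free products over the scalars.

Several ingredients are borrowed.
The plan of conjugating by free unitaries near $1$ is that of~\cite{DDM}; related perturbations appear earlier in~\cite{Da10} and later in~\cite{ISV}.
Estimating a commutator by orthogonality of reduced words is a familiar technique, going back to Murray and von Neumann's work on free group factors.
The matrix in Lemma~\ref{lem:pauli} is the standard example of a noncommutative quantum permutation (see~\cite{W98} and Section~2.2 of~\cite{KS09}), and that lemma quantifies the observation in~\cite{KS09} that commuting independent variables fail to be quantum exchangeable.
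The approximation step in Theorem~\ref{thm:face} follows the proof of Proposition~4.3 of~\cite{KS09}.

Section~\ref{sec:prelim} fixes notation.
In Section~\ref{sec:center} we show that the center lies in the tail algebra, and in Section~\ref{sec:perturb} we construct the perturbation.
The main results are stated and proved in Section~\ref{sec:simplex}.

\section{Quantum symmetric states and traces}
\label{sec:prelim}

Let $\lambda_i:A\to\Afr$ ($i\ge1$) be the canonical embeddings and let $\Afr_0$ be the dense $*$-subalgebra generated by their ranges.
We write $\Afr_{\le k}$ and $\Afr_{>k}$ for the $*$-subalgebras of $\Afr_0$ generated by the $\lambda_i(A)$ with $i\le k$ and with $i>k$, respectively.
The symbol $\odot$ denotes the algebraic tensor product.

A {\em magic unitary} of size $k$ is a $k\times k$ matrix $u=(u_{ij})$ of projections in a unital C$^*$-algebra $Q$, such that every row and every column sums to $1$.
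The entries of any one row or column are then mutually orthogonal.
We set $u_{ij}=\delta_{ij}1$ when $\max(i,j)>k$, so that $u$ may be regarded as having any larger size.
The formula
\[
\alpha_u(\lambda_i(a))=\sum_j u_{ij}\otimes\lambda_j(a)
\]
defines a unital $*$-homomorphism $\alpha_u:\Afr\to Q\otimes_{\min}\Afr$, which maps $\Afr_0$ into $Q\odot\Afr_0$.
A state $\psi$ on $\Afr$ is {\em quantum symmetric} if, for every magic unitary $u$,
\begin{equation}\label{eq:qs}
(\id\otimes\psi)(\alpha_u(x))=\psi(x)1\qquad(x\in\Afr_0).
\end{equation}
This is the definition in Section~2 of~\cite{DKW}, since Wang's algebra is generated by the universal magic unitary.
Clearly $\TQSS(A)$ is a weak$^*$-closed convex subset of $TS(\Afr)$.

Given $\psi\in TS(\Afr)$, let $\pi$ be its GNS representation, let $\Mcal=\pi(\Afr)''$, and let $\tau$ be the faithful normal tracial state on $\Mcal$ with $\psi=\tau\circ\pi$.
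We write $\|x\|_2=\tau(x^*x)^{1/2}$ and $[x,y]=xy-yx$, and $Z(\Mcal)$ is the center of $\Mcal$.
We use the following standard facts (see Theorem~3.1.18 of~\cite{Sa71}, Section~6.8 of~\cite{Di77}, and~\cite{Al71}).
\begin{enumerate}[(a)]
\item If nonempty, $TS(\Afr)$ is a Choquet simplex, and so is each of its nonempty closed faces.
\item A trace $\psi$ is extreme in $TS(\Afr)$ if and only if $\Mcal$ is a factor.
\item A tracial state dominated by a multiple of $\psi$ has the form $\tau(z\pi(\cdot))$ for some $z\in Z(\Mcal)$.
\end{enumerate}

Now suppose $\psi\in\TQSS(A)$.
Taking permutation matrices in~\eqref{eq:qs}, we see that every finite permutation of the copies of $A$ preserves $\psi$, and so induces a $\tau$-preserving automorphism of $\Mcal$.
Put
\begin{equation}\label{eq:DB}
\Dc=\bigcap_{k\ge1}\pi(\Afr_{>k})'',\qquad
\Bc=\big(\Dc\cup\pi(\lambda_1(A))\big)''.
\end{equation}
The {\em tail algebra} $\Dc$ is fixed pointwise by these automorphisms.
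The algebras~\eqref{eq:DB} are the first two entries of the quintuple $(\Bc,\Dc,E,\sigma,\rho)$ attached to $\psi$ in~\cite{DKW} and~\cite{DDM}.
We mention this only so that the statements can be compared.

\section{The center and the tail algebra}
\label{sec:center}

Throughout this section, $\psi\in\TQSS(A)$.

\begin{lemma}\label{lem:pauli}
Let $x=x^*\in\Afr_{\le n}$.
For $j\ge1$, let $x_j$ be the image of $x$ under the shift $\lambda_r(a)\mapsto\lambda_{(j-1)n+r}(a)$, and put $d_j=\pi(x_{2j-1}-x_{2j})$.
Then
\[
\|[d_1,d_2]\|_2\ge\sqrt2\,\|d_1\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $S,T\in M_2(\Cpx)$ be self-adjoint unitaries with $ST=-TS$.
Put $p=(1+S)/2$, $q=(1+T)/2$ and
\[
w=\begin{pmatrix}
p&1-p&0&0\\
1-p&p&0&0\\
0&0&q&1-q\\
0&0&1-q&q
\end{pmatrix}.
\]
Let $u$ be the magic unitary of size $4n$ given by
\[
u_{(i-1)n+r,\,(j-1)n+r'}=\delta_{rr'}\,w_{ij}\qquad(1\le i,j\le4,\ 1\le r,r'\le n).
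\]
Then $\alpha_u(x_i)=\sum_{j=1}^4w_{ij}\otimes x_j$ for $1\le i\le4$, because both sides are $*$-homomorphisms in the variable $x\in\Afr_{\le n}$ and they agree on generators.
Hence
\[
\alpha_u(x_1-x_2)=S\otimes(x_1-x_2),\qquad
\alpha_u(x_3-x_4)=T\otimes(x_3-x_4).
\]
Since $STST=-1$, applying~\eqref{eq:qs} to $\big((x_1-x_2)(x_3-x_4)\big)^2$ shows that $\tau(d_1d_2d_1d_2)=0$.
Therefore
\[
\|[d_1,d_2]\|_2^2=2\tau(d_1^2d_2^2).
\]
By the Cauchy--Schwarz inequality and permutation invariance,
\[
\|d_1\|_2^4=\tau(d_1^2)^2\le\Big\|\frac1m\sum_{j=1}^md_j^2\Big\|_2^2
=\frac1m\,\tau(d_1^4)+\frac{m-1}m\,\tau(d_1^2d_2^2).
\]
Now let $m\to\infty$.
\end{proof}

\begin{thm}\label{thm:center}
For every $k$, the center of $\Mcal$ lies in the $\|\cdot\|_2$-closure of $\pi(\Afr_{>k})$.
Consequently, $Z(\Mcal)=\Dc\cap Z(\Bc)$.
\end{thm}

\begin{proof}
Let $z\in Z(\Mcal)$ be a self-adjoint contraction and let $\varepsilon>0$.
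By Kaplansky's density theorem, there are $n\ge k$ and $x=x^*\in\Afr_{\le n}$ with $\|\pi(x)\|\le1$ and $\|\pi(x)-z\|_2\le\varepsilon$.
We use the notation of Lemma~\ref{lem:pauli}.
Each $\pi(x_j)$ is the image of $\pi(x)$ under a $\tau$-preserving automorphism, so it too is a contraction within $\varepsilon$ of $Z(\Mcal)$ in $\|\cdot\|_2$.
Thus $\|d_2\|\le2$, and $\|d_1-c\|_2\le2\varepsilon$ for some $c\in Z(\Mcal)$.
The lemma gives
\[
\|d_1\|_2^2\le\|[d_1-c,d_2]\|_2\le8\varepsilon.
\]
Hence $\|z-\pi(x_2)\|_2\le\varepsilon+\sqrt{8\varepsilon}$.
As $x_2\in\Afr_{>k}$, the first assertion follows.

Von Neumann subalgebras of $\Mcal$ are $\|\cdot\|_2$-closed in $\Mcal$, so $Z(\Mcal)\subseteq\Dc$, and therefore $Z(\Mcal)\subseteq\Dc\cap Z(\Bc)$.
Conversely, an element of $\Dc\cap Z(\Bc)$ commutes with $\pi(\lambda_1(A))$ and is fixed by all finite permutations.
It therefore commutes with every $\pi(\lambda_j(A))$.
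\end{proof}

\section{Perturbation by free symmetries}
\label{sec:perturb}

Again fix $\psi\in\TQSS(A)$.
Let $\Gamma=\langle s_1,s_2,\ldots\mid s_j^2=1\rangle$ and form the tracial free product
\[
(\Nc,\tau)=(\Mcal,\tau)*(L(\Gamma),\tau_\Gamma),
\]
where $\tau_\Gamma$ is the canonical trace (see~\cite{VDN}).
The $s_j$ are self-adjoint unitaries of trace zero, and $\Mcal,s_1,s_2,\ldots$ are free.
For $0<t\le\pi/2$, consider the unitaries
\[
v_j=\cos t+\mathrm{i}\,s_j\sin t.
\]
Define a unital $*$-homomorphism $\pi_t:\Afr\to\Nc$ and a trace $\psi_t\in TS(\Afr)$ by
\[
\pi_t(\lambda_j(a))=v_j\,\pi(\lambda_j(a))\,v_j^*,\qquad\psi_t=\tau\circ\pi_t.
\]
The next lemma is an instance of the familiar principle that a free product of invariant states is invariant.

\begin{lemma}\label{lem:invariant}
The trace $\psi_t$ is quantum symmetric.
\end{lemma}

\begin{proof}
Let $R$ be the algebraic unital free product of $\Afr_0$ and $\Cpx[\Gamma]$.
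Let $\omega:R\to\Cpx$ be the composition of $\tau$ with the homomorphism $R\to\Nc$ that extends $\pi$ and the inclusion of $\Cpx[\Gamma]$.
Put
\[
K_1=\Afr_0\cap\ker\psi,\qquad K_2=\operatorname{span}(\Gamma\setminus\{1\}),
\]
and let $K\subseteq R$ be the span of the nonempty alternating products of elements of $K_1$ and $K_2$.
Then $R=\Cpx1+K$, and $\omega$ vanishes on $K$ by freeness.

Given a magic unitary $u$, the elements $\sum_ju_{ij}\otimes s_j$ have square $1$.
So there is a homomorphism $\alphat:R\to Q\odot R$ that agrees with $\alpha_u$ on $\Afr_0$ and satisfies $\alphat(s_i)=\sum_ju_{ij}\otimes s_j$.
By~\eqref{eq:qs}, $\alphat(K_1)\subseteq Q\odot K_1$.
Also $\alphat(K_2)\subseteq Q\odot K_2$.
Indeed, if $i_l\ne i_{l+1}$ for all $l$, then in
\[
\alphat(s_{i_1}\cdots s_{i_m})=\sum_{j_1,\ldots,j_m}u_{i_1j_1}\cdots u_{i_mj_m}\otimes s_{j_1}\cdots s_{j_m}
\]
every term with some $j_l=j_{l+1}$ vanishes, by orthogonality within a column of $u$.
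Multiplying, we get $\alphat(K)\subseteq Q\odot K$, and hence
\begin{equation}\label{eq:omega}
(\id\otimes\omega)(\alphat(y))=\omega(y)1\qquad(y\in R).
\end{equation}

Let $\mu_i(a)=v_i\lambda_i(a)v_i^*\in R$.
Since each row of $u$ is a partition of unity, $\alphat(\mu_i(a))=\sum_ju_{ij}\otimes\mu_j(a)$.
The joint moments of the $\mu_i(a)$ under $\omega$ are those of the $\lambda_i(a)$ under $\psi_t$.
Thus~\eqref{eq:omega}, applied to products of the $\mu_i(a)$, is~\eqref{eq:qs} for $\psi_t$.
\end{proof}

\begin{lemma}\label{lem:factor}
If $\Mcal\ne\Cpx1$, then $\pi_t(\Afr)'\cap\Nc=\Cpx1$.
\end{lemma}

\begin{proof}
Since $\Mcal\ne\Cpx1$, there is $a\in A$ such that $\pi(\lambda_n(a))$ has trace $0$ and $\|\cdot\|_2$-norm $1$ for some $n$, and hence, by symmetry, for all $n$.

Let $x$ be an element of trace zero in the algebra generated by $\Mcal$ and $\Gamma$.
Choose $n$ so that $x$ lies in the algebra $\Nc_n$ generated by $\Mcal$ and $s_1,\ldots,s_{n-1}$.
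Write $s=s_n$ and $b=\pi(\lambda_n(a))$.
Then $s$ is free from $\Nc_n$, which contains both $x$ and $b$, and
\begin{multline*}
[x,\pi_t(\lambda_n(a))]=(\sin^2t)\,(xsbs-sbsx)\\
+\mathrm{i}\,(\sin t\cos t)\,[x,sb-bs]+(\cos^2t)\,[x,b].
\end{multline*}
Call an alternating product of trace-zero elements of $\Nc_n$ and $\Cpx1+\Cpx s$ a reduced word.
By freeness, two reduced words are orthogonal if their lengths differ or if they begin in different algebras, and the $\|\cdot\|_2$-norm of a reduced word is the product of those of its letters.
Now $xsbs$ and $sbsx$ are reduced words of length four that begin in different algebras.
The other terms lie in the span of $\Nc_n$ and $\Nc_ns\Nc_n$, hence in the span of $1$ and the reduced words of length at most three.
So $xsbs$ is orthogonal to everything else in the sum, and
\begin{equation}\label{eq:gap}
\|[x,\pi_t(\lambda_n(a))]\|_2\ge(\sin^2t)\,\|xsbs\|_2=(\sin^2t)\,\|x\|_2.
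\end{equation}

Suppose $z\in\pi_t(\Afr)'\cap\Nc$ has trace zero.
For $x$ and $n$ as above, \eqref{eq:gap} gives
\[
(\sin^2t)\,\|x\|_2\le\|[x-z,\pi_t(\lambda_n(a))]\|_2\le2\|a\|\,\|x-z\|_2.
\]
Letting $x\to z$ in $\|\cdot\|_2$, we obtain $z=0$.
\end{proof}

\section{The simplex and its extreme points}
\label{sec:simplex}

Let $A$ be any unital C$^*$-algebra that has a tracial state, and let $\kappa:\Afr\to A$ be the $*$-homomorphism with $\kappa\circ\lambda_i=\id_A$ for all $i$.
Checking on generators, we have $(\id\otimes\kappa)(\alpha_u(x))=1\otimes\kappa(x)$.
Hence $\rho\circ\kappa\in\TQSS(A)$ for every $\rho\in TS(A)$, and $\TQSS(A)$ is nonempty.

\begin{thm}\label{thm:face}
The set $\TQSS(A)$ is a closed face of $TS(\Afr)$, and hence a Choquet simplex.
For $\psi\in\TQSS(A)$, with $\Dc$ and $\Bc$ as in~\eqref{eq:DB}, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\psi$ is extreme in $\TQSS(A)$;
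\item $\psi$ is extreme in $TS(\Afr)$;
\item $\Dc\cap Z(\Bc)=\Cpx1$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\phi\in TS(\Afr)$ is dominated by a multiple of some $\psi\in\TQSS(A)$.
To obtain the face property, we show that $\phi$ is quantum symmetric.
By fact~(c), $\phi=\tau(z\pi(\cdot))$ with $z\in Z(\Mcal)$.
Given $x\in\Afr_0$ and a magic unitary $u$, take $k$ at least the size of $u$, and write $\alpha_u(x)$ as a finite sum $\sum_rq_r\otimes x^{(r)}$.
For $y\in\Afr_{>k}$ we have $\alpha_u(y)=1\otimes y$, so~\eqref{eq:qs} for $yx$ reads
\[
\sum_r\tau\big(\pi(y)\pi(x^{(r)})\big)\,q_r=\tau\big(\pi(y)\pi(x)\big)1.
\]
By Theorem~\ref{thm:center}, we may let $\pi(y)\to z$ in $\|\cdot\|_2$.
The limit is~\eqref{eq:qs} for $\phi$.

Thus $\TQSS(A)$ is a closed face, and it is a Choquet simplex by fact~(a).
The equivalence of (i) and (ii) holds for any face.
That of (ii) and (iii) follows from fact~(b) and Theorem~\ref{thm:center}.
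\end{proof}

By~\cite{LOS78}, there is, up to affine homeomorphism, exactly one metrizable Choquet simplex that has more than one point and has dense extreme boundary.
This is the {\em Poulsen simplex}.

\begin{thm}\label{thm:dense}
The extreme boundary of $\TQSS(A)$ is weak$^*$-dense.
If $TS(A)$ consists of a single multiplicative state, then $\TQSS(A)$ is a point.
In all other cases it has more than one point and, for separable $A$, it is the Poulsen simplex.
\end{thm}

\begin{proof}
Let $\psi\in\TQSS(A)$.
If $\Mcal=\Cpx1$, then $\psi$ is already extreme.
Otherwise, consider the traces $\psi_t$, which lie in $\TQSS(A)$ by Lemma~\ref{lem:invariant}.
Since $\tau$ is faithful and normal on $\Nc$, the GNS von Neumann algebra of $\psi_t$ is isomorphic to $\pi_t(\Afr)''$, and this is a factor by Lemma~\ref{lem:factor}.
So $\psi_t$ is extreme.
As $\|v_j-1\|\le t$, we have $\|\pi_t(x)-\pi(x)\|\to0$ as $t\to0$ for all $x\in\Afr_0$, and hence for all $x\in\Afr$.
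Thus $\psi_t\to\psi$, which proves density.

Suppose $TS(A)=\{\chi\}$ with $\chi$ multiplicative.
Every $\psi\in TS(\Afr)$ satisfies $\psi\circ\lambda_i=\chi$, so $\|\pi(\lambda_i(a))-\chi(a)1\|_2=0$ for all $i$ and $a$.
This determines $\psi$.

In all other cases $A$ has a tracial state $\rho$ that is not multiplicative, since the midpoint of two distinct states is never multiplicative.
Choose $a\in A$ with $\rho(a)=0$ and $\rho(a^*a)=1$, and let $\psi=\rho\circ\kappa$.
On the element $\lambda_1(a)^*\lambda_2(a)$, the state $\psi$ takes the value $1$, while by freeness $\psi_{\pi/2}$ takes the value
\[
\tau\big(s_1\,\pi(\lambda_1(a))^*\,s_1s_2\,\pi(\lambda_2(a))\,s_2\big)=0.
\]
So $\TQSS(A)$ has more than one point.
Finally, separability of $A$ implies that of $\Afr$, and then $\TQSS(A)$ is metrizable.
\end{proof}

\begin{remark}
The one-point case can occur with $\dim(A)>1$, for example when $A$ is the unitization of the compact operators on $\ell^2(\Nats)$.
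The identification with the Poulsen simplex, stated in~\cite{DDM} for separable $A$ having a trace and with $\dim(A)>1$, must be read with this exception.
The same case is excluded when the result is quoted in~\cite{ISV}.
\end{remark}

\end{document}
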